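\documentclass[11pt]{amsart}

\newtheorem{lemma}{Lemma}
\newtheorem*{main}{Main Theorem}

\newcommand{\bn}{{\bf n}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\sus}{\subseteq}

\begin{document}

\title{Minimal growth in level algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

A level algebra of socle degree $e$ over a field $K$ is a commutative
graded algebra
\[ A = K \oplus A_1 \oplus \cdots \oplus A_e \]
which is generated by $A_1$ and whose socle $(0:A_1)$ equals $A_e$.
We write $h_m = \dim A_m$. The number $h_e$ is the type of $A$, and the
level algebras of type $1$ are the Gorenstein ones. Macaulay's theorem
limits how fast the numbers $h_m$ can rise. Here we determine exactly how
fast they can fall.

The substantial case is that of two degrees
\[ 1 \leq i < j \leq (e+1)/2. \]
Put $d = e-j+1$, so that $d \geq j$. For $a \geq 1$ and
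$m = \binom{m_a}{a} + \cdots + \binom{m_l}{l}$ with
$m_a > \cdots > m_l \geq l \geq 1$, let as usual
\[ m^{\langle a \rangle} = \binom{m_a+1}{a+1} + \cdots + \binom{m_l+1}{l+1},
   \qquad 0^{\langle a \rangle} = 0. \]
To an integer $n \geq 1$ we attach a sequence $\lambda_a = \lambda_a(n)$
with $\lambda_0 = 1$ and $\lambda_d = n$ by the rules
\[ \lambda_{a+1} = \lambda_a^{\langle a \rangle} \quad (a \geq d), \qquad
   \lambda_a = \min \{ m \, | \, m^{\langle a \rangle} \geq \lambda_{a+1} \}
   \quad (1 \leq a < d). \]
We let $\lambda_a(0) = 0$ for all $a$. Given integers
$\bn = (n_1 \geq \cdots \geq n_t \geq 0)$, put
\[ H_m(\bn) = \sum_{a=0}^{m} \lambda_a(n_1)
              + \sum_{s=1}^t \sum_{a=0}^{e-m} \lambda_a(n_s). \]

\begin{main}
Let $K$ have characteristic $0$. Let $1 \leq i < j \leq (e+1)/2$,
let $t \geq 1$ and let $u > v \geq 1$. There is a level algebra of socle
degree $e$ and type at most $t$ with $h_i = u$ and $h_j = v$ if and only
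if some $\bn = (n_1 \geq \cdots \geq n_t \geq 0)$ satisfies both of the
inequalities
\begin{enumerate}
\item[1.] $v \geq H_j(\bn)$,
\item[2.] $u - v \leq H_i(\bn) - H_j(\bn)$.
\end{enumerate}
\end{main}

The case $v = u$ always occurs, for the Gorenstein algebra of the form
$z_1^e + \cdots + z_u^e$. So when $h_i = u$, the least possible value of
$h_j$ is
\[ \min_{\bn} \, \max \{ H_j(\bn), \; u - H_i(\bn) + H_j(\bn) \}. \]
Only the finitely many $\bn$ with $H_j(\bn) \leq u$ need to be tried.

For $i \geq e/2$ the answer is much simpler and does not depend on $t$.
We give it in a note at the end. Thus the least value of $h_{i+1}$ in
terms of $h_i$ is obtained for every $i$, every $e$ and every bound on
the type. For $t \geq 2$ we do not treat pairs of degrees with $i < e/2$
and $j > (e+1)/2$.

\medskip

That a fall can occur at all in the first half was discovered by Stanley
\cite{St}, with the Gorenstein sequence $(1,13,12,13,1)$. It cannot occur
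for monomial level algebras, by Hibi \cite{Hi}. The question of how small
$h_{i+1}$ can be in a Gorenstein algebra when $h_i$ is given was taken up
by Migliore, Nagel and Zanello \cite{MNZ1}, \cite{MNZ2}. They proved a
lower bound, \cite{MNZ2} Theorem 2.4, and used it to find the asymptotic
behaviour of the least $h_j$ as $h_1$ tends to infinity. Boij and Zanello
\cite{Bo-Za} showed that for $i=1$ the bound is not always attained.
The search for exact values has centred on $i=1$ and $t=1$, see
\cite{Ah-Sh}, \cite{Mi-Za}, \cite{BGIZ} and \cite{Ca}. For level algebras
of higher type we refer to \cite{GHMS} and \cite{Za}. Our concern is
with arbitrary $i$ and $t$, and we give three illustrations.

\begin{itemize}
\item[a.] For a Gorenstein algebra with $e=8$ and $h_3 = 77$, the bound
of \cite{MNZ2} is $h_4 \geq 70$, and it is left open there whether this
is sharp. It is not. Here $d = 5$ and $H_3(n) - H_4(n) = n - \lambda_4(n)$,
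which is a non-decreasing function of $n$. For $n = 21$ the sequence
$\lambda$ begins $1,3,6,10,15,21$, so $H_4 = 70$ and $H_3 - H_4 = 6$.
For $n > 21$ we have $H_4 > 70$. Hence the least value of $h_4$ is $71$.
If type $3$ is allowed, then $\bn = (6,6,6)$ gives $H_3 = 73$ and
$H_4 = 60$, so $h_3 = 77$ may be followed by $h_4 = 64$.

\item[b.] Suppose $h_{j-1} > h_j$, where $2 \leq j \leq (e+1)/2$. Then
\[ h_j \geq 2e-j+3, \]
and equality occurs in type $2$. If the algebra is Gorenstein, then
$j \leq e/2$ and
\[ h_j \geq (j+2)(e-j+1), \]
which is also sharp. (Compare \cite{Ah-Sh} and \cite{Mi-Za}.)
Indeed, inequality 2 requires $\sum n_s > \lambda_j(n_1)$. Among the $\bn$
with $n_2 > 0$ the smallest solution is $(1,1)$, and it gives the first
number. Among those with $n_2 = 0$ we need $j < d$. Since
$\lambda_a(n) = \min(n,a+1)$ for $a \leq d$ and $n \leq d+1$, the smallest
solution is then $n_1 = j+2$. It gives the second number, which exceeds
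the first by $j(e-j)-1$.

\item[c.] The type matters even asymptotically. Let $e=4$, $i=1$, $j=2$
and $n_1 = n_2 = \binom{m+1}{3}$. We get level algebras of type $2$ with
$h_1 = m + 2\binom{m+2}{3}$ and $h_2 = 3\binom{m+1}{2}$. So
$h_2 \sim \frac{3}{2}(3h_1)^{2/3}$, which is below the Gorenstein minimum
$h_2 \sim (6h_1)^{2/3}$ of \cite{MNZ1}.
\end{itemize}

\medskip

Section 1 constructs the algebras from explicit forms. Section 2 shows
that the two inequalities are necessary. Inequality 2 comes from
multiplication by one linear form $p$, as in \cite{MNZ2}. For inequality 1
we let $p$ move in a pencil. The kernels then sweep out a subspace
$Y \sus A_{j-1}$ with $pY \cdot Y = 0$. So $A_j$ must have room both for
$pY$ and for the forms acting non-trivially on $Y$, and these account for
the two terms of $H_j(\bn)$.

Throughout, $K$ has characteristic $0$.

\section{Existence}

By an order ideal we mean a set of monomials which contains all divisors
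of its members. It may be empty. For an order ideal $O$ we let $O(m)$ be
the number of its members of degree $\leq m$.

We use Macaulay's theorem in the following form, \cite{St} Theorem 2.2.
A sequence $c_0 = 1, c_1, c_2, \ldots$ of non-negative integers is the
Hilbert function of a standard graded algebra if and only if
$c_{a+1} \leq c_a^{\langle a \rangle}$ for all $a \geq 1$. In this case we
get an order ideal by taking, for each $a$, the first $c_a$ monomials of
degree $a$ in $y_1, y_2, \ldots$ in the reverse lexicographic listing
$y_1^a, y_1^{a-1}y_2, \ldots, y_2^a, y_1^{a-1}y_3, \ldots$.

Recall also the theory of inverse systems, see \cite{Ia-Ka}. Let
$F_1, \ldots, F_t$ be forms of degree $e$, not all zero. The ring of
differential operators with constant coefficients, modulo the operators
which kill every $F_s$, is a level algebra of socle degree $e$ and type at
most $t$. Its $h_m$ is the dimension of the space spanned by the partial
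derivatives of order $e-m$ of the $F_s$.

\begin{lemma} \label{forms}
Let $O_1 \supseteq \cdots \supseteq O_t$ be finite order ideals of
monomials of degree $\leq e-1$ in $y_1, y_2, \ldots$, with $O_1$ non-empty.
Let $c \geq 0$. Then there is a level algebra of socle degree $e$ and type
at most $t$ with
\[ h_m = O_1(m) + \sum_{s=1}^t O_s(e-m) + c \qquad (1 \leq m \leq e-1). \]
\end{lemma}

\begin{proof}
Take further variables $y_0$, $z_1, \ldots, z_c$, and $x_{s,\mu}$ for
$\mu \in O_s$. Write $\hat{\mu} = y_0^{e-1-\deg \mu} \mu$ and let
\[ F_1 = \sum_{\mu \in O_1} x_{1,\mu} \hat{\mu} + z_1^e + \cdots + z_c^e,
   \qquad
   F_s = \sum_{\mu \in O_s} x_{s,\mu} \hat{\mu} \quad (s \geq 2). \]
For $0 \leq a \leq e-1$, the monomials of degree $a$ which divide some
$\hat{\mu}$ with $\mu \in O_s$ are precisely the $y_0^{a - \deg \nu} \nu$
with $\nu \in O_s$ and $\deg \nu \leq a$. There are $O_s(a)$ of them.

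The non-zero partial derivatives of order $e-m$ are of three kinds.
Those taken once with respect to an $x$-variable and otherwise with
respect to $y$-variables are, up to scalars, the monomials of degree $m$
dividing some $\hat{\mu}$. Since $O_1$ contains every $O_s$, they span a
space of dimension $O_1(m)$.

The derivative of $F_s$ with respect to a monomial $y^\alpha$ of degree
$e-m$ is non-zero if and only if $y^\alpha$ divides some $\hat{\mu}$ with
$\mu \in O_s$. Each of its terms $x_{s,\mu} \hat{\mu} / y^\alpha$
determines $s$ and $\alpha$. So these derivatives are linearly
independent, and their number is $\sum_s O_s(e-m)$.

Finally there are $z_1^m, \ldots, z_c^m$. No monomial occurs in derivatives
of two different kinds, so the three dimensions add up.
\end{proof}

\noindent {\sl Note.} For $t=1$ and $c=0$ these are the trivial extensions
used by Stanley \cite{St}, and $F_1$ is a form of the kind studied by
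Perazzo. Adding powers of new variables is a standard device, see
\cite{BGIZ}.

\medskip

\begin{proof}[Proof that the inequalities are sufficient.]
Suppose $\bn$ satisfies 1 and 2. For $n \geq 1$ the sequence $\lambda(n)$
satisfies Macaulay's condition. Since $m^{\langle a \rangle}$ increases
with $m$, each $\lambda_a(n)$ is a non-decreasing function of $n$.
Macaulay's theorem therefore gives order ideals
$O_1 \supseteq \cdots \supseteq O_t$ such that $O_s$ has $\lambda_a(n_s)$
members of degree $a$ for $a \leq e-1$, and none of higher degree.

For any such chain of order ideals put
\[ G_m = O_1(m) + \sum_{s=1}^t O_s(e-m). \]
For the chain just chosen we have $G_i = H_i(\bn)$ and $G_j = H_j(\bn)$.
Now delete a monomial of largest degree from the last non-empty $O_s$, and
repeat this until all the sets are empty. At each stage we have a chain of
order ideals, and $G_j$ never increases. In the expression
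\[ G_i - G_j = \sum_{s=1}^t \bigl( O_s(e-i) - O_s(e-j) \bigr)
               - \bigl( O_1(j) - O_1(i) \bigr), \]
a deletion lowers the sum by $0$ or $1$, and it lowers the last
parenthesis by $0$ or $1$. So $G_i - G_j$ moves in steps of size at most
$1$, from a value $\geq u-v$ to the value $0$.

Stop at a stage where $G_i - G_j = u-v$. As $u > v$, the set $O_1$ is not
yet empty. Moreover $G_j \leq H_j(\bn) \leq v$. Lemma \ref{forms} with
$c = v - G_j$ now gives an algebra with $h_i = u$ and $h_j = v$.
\end{proof}

\section{Necessity of the inequalities}

Let $R$ be a standard graded algebra, or the zero ring, and let
$n = \dim R_d$. By Macaulay's theorem and the definition of $\lambda$ we have
\begin{equation} \label{mac}
\dim R_a \geq \lambda_a(n) \quad (a \leq d), \qquad
\dim R_a \leq \lambda_a(n) \quad (a \geq d).
\end{equation}
We need a stronger form of the first inequality. It is a version of the
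extension by Herzog and Popescu \cite{He-Po} of Green's hyperplane
restriction theorem, and we include the short proof.

\begin{lemma} \label{power}
For a general $q \in R_1$ and all $0 \leq a \leq d$ we have
\[ \rk ( q^{d-a} : R_a \longrightarrow R_d ) \geq \lambda_a(n). \]
\end{lemma}

\begin{proof}
We may assume $n \geq 1$. The condition on $q$ is open, so it is enough to
find one such $q$. Write $R = K[x_1, \ldots, x_r]/I$ in general
coordinates, and let $J = \ini(I)$ for the reverse lexicographic order
with $x_1 > \cdots > x_r$. We use two standard facts. First,
$\ini(I : x_r^k) = J : x_r^k$ for all $k$, by \cite{Ei} Proposition 15.12.
Second, $J$ is strongly stable since the characteristic is $0$, by
\cite{Ei} Theorems 15.20 and 15.23. In particular, if $w$ is a monomial
and $x_r w \in J$, then $x_l w \in J$ for all $l$.

Let $O$ be the set of monomials $\mu$ of degree $\leq d$ in
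$x_1, \ldots, x_{r-1}$ such that $x_r^{d - \deg \mu} \mu \notin J$. It has
$n$ members, and it is an order ideal by the second fact. By the first
fact, the rank of $x_r^{d-a} : R_a \rightarrow R_d$ is the number of
monomials of degree $d$ outside $J$ which are divisible by $x_r^{d-a}$.
This number is $O(a)$.

Now $a \mapsto O(a)$ is the Hilbert function of the quotient of
$K[x_1, \ldots, x_r]$ by the monomials in $x_1, \ldots, x_{r-1}$ which are
not in $O$. Since $O(d) = n$, we get $O(a) \geq \lambda_a(n)$ from
(\ref{mac}).
\end{proof}

From now on $A$ is a level algebra of socle degree $e$ and type at most
$t$. The next lemma takes the place of Gorenstein duality.

\begin{lemma} \label{filt}
Let $N \sus A$ be a homogeneous ideal. There are graded quotient rings
$R^1, \ldots, R^t$ of $A/(0:N)$, possibly zero, such that for
$0 \leq k \leq a \leq e$ and all $q \in A_1$ we have
\begin{align*}
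\dim N_{e-a} & = \sum_{s=1}^t \dim R^s_a, \\
\dim q^k N_{e-a} & \geq
   \sum_{s=1}^t \rk ( q^k : R^s_{a-k} \longrightarrow R^s_a ).
\end{align*}
\end{lemma}

\begin{proof}
Choose linear functionals $\phi_1, \ldots, \phi_t$ spanning the dual of
$A_e$, and extend them by zero in the other degrees. Let
\[ N^s = \{ x \in N \, | \, \phi_1(xA) = \cdots = \phi_s(xA) = 0 \}. \]
These are homogeneous ideals with
$N = N^0 \supseteq N^1 \supseteq \cdots \supseteq N^t$. Since $A$ is level,
every non-zero homogeneous element has a non-zero multiple in $A_e$. Hence
$N^t = 0$.

Let $R^s$ be the quotient of $A$ by the homogeneous ideal
$\{ f \, | \, \phi_s(f N^{s-1}) = 0 \}$, which contains $(0:N)$. By
construction $(f,x) \mapsto \phi_s(fx)$ gives a perfect pairing
\[ R^s_a \times (N^{s-1}/N^s)_{e-a} \longrightarrow K. \]
This proves the equality. Under the pairing, multiplication by $q^k$ on
$(N^{s-1}/N^s)_{e-a}$ is the transpose of
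$q^k : R^s_{a-k} \rightarrow R^s_a$. The rank of a map of filtered vector
spaces is at least the sum of the ranks on the successive quotients. This
proves the inequality.
\end{proof}

Fix $p \in A_1$ such that the rank of $p : A_{j-1} \rightarrow A_j$ is as
large as possible, and let $N = (0:p)$. Let $R^1, \ldots, R^t$ be given by
Lemma \ref{filt} and put
\[ n_s = \dim R^s_d. \]
After renumbering we may assume $n_1 \geq \cdots \geq n_t$. We shall show
that this $\bn$ satisfies the two inequalities. Note that $e-d = j-1$.
Fix also $q \in A_1$ whose image in each $R^s$ satisfies Lemma \ref{power}.

Call a sequence $w_0, w_1, w_2, \ldots$ in $A_{j-1}$ a {\it chain} if
\[ p w_0 = 0, \qquad p w_{k+1} = q w_k \quad (k \geq 0). \]
For a chain we get by induction
\begin{equation} \label{chain}
p^k w_k = q^k w_0, \qquad p^{k+1} w_k = 0.
\end{equation}
Let $Y \sus A_{j-1}$ be the span of all terms of all chains.

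\begin{lemma} \label{iso}
\mbox{}
\begin{enumerate}
\item[1.] Every element of $N_{j-1}$ is the first term of a chain.
\item[2.] $pY \cdot Y = 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $\rho$ be the rank of $p : A_{j-1} \rightarrow A_j$. Consider the
map of free $K[[\varepsilon]]$-modules
\[ p - \varepsilon q : A_{j-1}[[\varepsilon]] \longrightarrow
   A_j[[\varepsilon]]. \]
Its minors of size $\rho+1$ are polynomials in $\varepsilon$. By the choice
of $p$ they vanish at every point of $K$, so they are zero. Its reduction
modulo $\varepsilon$ has rank $\rho$. Hence its Smith normal form has
$\rho$ units on the diagonal and zeros elsewhere. So every $w_0$ in the
kernel of the reduction lifts to an element $\sum w_k \varepsilon^k$ of the
kernel. The coefficients of such an element form a chain.

2. Let $(w_k)$ and $(w'_l)$ be chains. For $k \geq 1$ we have
\[ p \, w_k w'_l = q \, w_{k-1} w'_l = p \, w_{k-1} w'_{l+1}. \]
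Repeating this gives $p \, w_k w'_l = p \, w_0 w'_{k+l} = 0$.
\end{proof}

\noindent {\sl Note.} Chains come from Kronecker's theory of singular
pencils, \cite{Ga} Chapter XII. The computation in part 2 is the
Lenard--Magri recursion, familiar from integrable systems \cite{Ma}.

\medskip

Let
\[ Z = \{ g \in A_j \, | \, gY = 0 \}. \]
By Lemma \ref{iso} we have $pY \sus Z$. We now estimate the two ends of
the filtration $pY \sus Z \sus A_j$.

\begin{lemma} \label{ends}
We have
\[ \dim pY \geq \sum_{s=1}^t \sum_{a=0}^{e-j} \lambda_a(n_s), \qquad
   \dim A_j/Z \geq \sum_{a=0}^{j} \lambda_a(n_1). \]
\end{lemma}

\begin{proof}
Let $Y^k = Y \cap (0:p^k)$. Multiplication by $p^k$ on $Y^{k+1}$ has kernel
$Y^k$. Its image contains $q^k N_{j-1}$, by (\ref{chain}) and part 1 of
Lemma \ref{iso}. For $1 \leq k \leq d$, Lemma \ref{filt} with $a=d$ and
Lemma \ref{power} then give
\[ \dim Y^{k+1}/Y^k \geq \dim q^k N_{j-1}
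   \geq \sum_{s=1}^t \lambda_{d-k}(n_s). \]
Since $pY \cong Y/Y^1$ and $d-1 = e-j$, summing over $k$ gives the first
inequality.

For $0 \leq k \leq j$ we have $0 \leq j-k \leq d$. By Lemma \ref{power} we
may therefore choose a subspace $U_k \sus A_{j-k}$ of dimension
$\lambda_{j-k}(n_1)$ such that the map
\[ q^{d-j+k} : U_k \longrightarrow R^1_d \]
is injective. The second inequality will follow if we show that
\[ U_0 \oplus \cdots \oplus U_j \longrightarrow A_j/Z, \qquad
   (f_0, \ldots, f_j) \longmapsto \sum_{l=0}^j p^l f_l \]
is injective.

Suppose that $g = \sum p^l f_l$ lies in $Z$ and that not all $f_l$ are
zero. Let $k$ be the least index with $f_k \neq 0$. For every chain we get
from (\ref{chain})
\[ 0 = g w_k = f_k \, p^k w_k = f_k \, q^k w_0, \]
the terms with $l > k$ being zero. By part 1 of Lemma \ref{iso}, $q^k f_k$
kills $N_{j-1}$. Since $d \geq j$, so does $f = q^{d-j+k} f_k \in A_d$.
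Now $j-1 = e-d$, so the ideal $fN$ is zero in degree $e$. As $A$ is level,
$fN = 0$. Hence $f$ maps to zero in $R^1$, which contradicts the choice
of $U_k$.
\end{proof}

\begin{proof}[Proof that the inequalities are necessary.]
Since $pY \sus Z$, Lemma \ref{ends} gives
\[ h_j \geq \dim A_j/Z + \dim pY \geq H_j(\bn). \]
This is inequality 1.

For $i \leq m \leq j-1$ consider the exact sequence
\[ 0 \longrightarrow N_m \longrightarrow A_m \stackrel{p}{\longrightarrow}
   A_{m+1} \longrightarrow (A/pA)_{m+1} \longrightarrow 0. \]
We have $e-m \geq d$, so Lemma \ref{filt} and (\ref{mac}) give
\[ \dim N_m \leq \sum_{s=1}^t \lambda_{e-m}(n_s). \]
Since $pN = 0$, the ring $R^1$ is a quotient of $A/pA$. We have
$m+1 \leq j \leq d$, so (\ref{mac}) gives
\[ \dim (A/pA)_{m+1} \geq \lambda_{m+1}(n_1). \]
Therefore
\[ h_m - h_{m+1} \leq \sum_{s=1}^t \lambda_{e-m}(n_s) - \lambda_{m+1}(n_1)
   = H_m(\bn) - H_{m+1}(\bn). \]
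Summing over $m$ gives inequality 2. The proof of the Main Theorem is
complete.
\end{proof}

\noindent {\sl Note.} Suppose instead that $e/2 \leq i < j \leq e$, and
form the sequences $\lambda$ with $d = e-i$. If $h_i = u$, then the least
possible value of $h_j$ in type at most $t$ is $\lambda_{e-j}(u)$, whatever
$t$ is.

To see this, apply Lemma \ref{filt} to $N = A$. For $1 \leq a \leq e$ it
shows that $h_{e-a}$ is the dimension in degree $a$ of the fibre product
over $K$ of the non-zero rings $R^s$. This is a standard graded algebra,
so (\ref{mac}) gives $h_j \geq \lambda_{e-j}(u)$ for $j < e$. For $j = e$
the bound is trivial.

Conversely, apply the proof of Lemma \ref{power} to an algebra $R$ with
Hilbert function $\lambda(u)$. It gives an order ideal $O$ of monomials of
degree $\leq d$ with $\lambda_a(u) \leq O(a) \leq \dim R_a$, that is
$O(a) = \lambda_a(u)$, for $a \leq d$. Consider the symmetric sequence with
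$h_m = O(m)$ for $m \leq e/2$. The first differences of its first half
count the members of an order ideal, so they satisfy Macaulay's condition.
By Harima \cite{Ha}, every symmetric sequence with this property is the
Hilbert function of a Gorenstein algebra. This one has $h_i = u$ and
$h_j = \lambda_{e-j}(u)$.

\end{document}
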